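\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\AA{\mathcal{A}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\ZP{\ZZ\PP}
\def\xx{\mathbf{x}}
\def\pp{\mathbf{p}}
\def\ee{\mathbf{e}}
\def\mm{\mathfrak{m}}
\def\Upper{\mathcal{U}}
\def\Lower{\mathcal{L}}

\begin{document}

\title[Lower and upper bounds of acyclic seeds]
{Lower and upper bounds of acyclic seeds:\\ a short proof of their equality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Berenstein, Fomin and Zelevinsky
that the lower and upper bounds of a coprime acyclic seed coincide.
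The proof takes place at a single maximal ideal of the lower bound.
It uses no mutations, no standard monomial basis, and no induction on the rank.
Without coprimality, the same argument presents the lower bound of an
acyclic seed as an explicit finite intersection of Laurent polynomial rings.
We also show that both hypotheses of the theorem are necessary.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Cluster algebras were introduced in~\cite{fz}.
To study them, Berenstein, Fomin and Zelevinsky~\cite{bfz} attached to a
seed~$\Sigma$ a \emph{lower bound} $\Lower(\Sigma)$ and an
\emph{upper bound} $\Upper(\Sigma)$, which enclose the cluster algebra
and the upper cluster algebra:
\[
\Lower(\Sigma)\subset\AA(\Sigma)\subset\overline\AA(\Sigma)\subset\Upper(\Sigma).
\]
Their main structural result \cite[Theorem~1.18]{bfz} says that
$\Lower(\Sigma)=\Upper(\Sigma)$ if $\Sigma$ is coprime and acyclic.
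All four algebras then coincide and are finitely generated.

The proof in \cite[Section~6]{bfz} is an induction on the rank.
It compares leading terms of standard monomials, finds the image of a
specialization map by a second induction, and proves a saturation property
of that image.
The same scheme was later followed for quantum cluster algebras
\cite[Theorem~7.5]{bz} and for generalized cluster algebras
\cite[Section~3]{bcdx}.

In this paper, we deduce the theorem, in its original generality, from two
observations.
By acyclicity, the initial cluster variables lying in a maximal ideal of
$\Lower(\Sigma)$ are pairwise non-adjacent.
By coprimality, an element of $\Upper(\Sigma)$ is brought into
$\Lower(\Sigma)$ on multiplication by a monomial in the remaining variables.
Hence no maximal ideal contains all its denominators.

The closest earlier work is Muller's proof~\cite{muller-au} that
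$\AA=\overline\AA$ for acyclic cluster algebras with skew-symmetrizable
exchange matrices and normalized coefficients.
Our ingredients have prototypes in his papers.
The ideal of denominators appears in \cite[Proposition~2]{muller-au}.
The comparison of coefficients in our Lemma~\ref{lem:expansion} follows
\cite[Proposition~3]{muller-au} and, for two variables, Case~1 in the proof of
\cite[Proposition~4.3]{bfz}.
For prime ideals of~$\AA$, our Lemma~\ref{lem:independent} is a case of the
lemma on covering pairs in \cite[Section~5]{muller-la}; see also the
stratification of acyclic cluster varieties in \cite[Section~3]{ls}.

Our contribution is to apply these ideas to $\Lower(\Sigma)$ in place
of~$\AA$, which shortens the argument and strengthens its conclusion.
In~$\AA$, one has to show that suitable localizations are again cluster
algebras. For this, \cite{muller-au} relies on the Laurent phenomenon, on the
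compatibility of freezing with mutations, and on an inductive construction of
covers. In $\Lower(\Sigma)$, none of these steps is needed.
Moreover, the theorem of~\cite{muller-au} concerns only the middle inclusion
above, whereas we obtain equality throughout.

Section~\ref{sec:results} contains the definitions and statements.
The entire proof of the main theorem is in Section~\ref{sec:proof-main}; it
quotes no result about cluster algebras.
Two complements, on which that proof does not depend, are established in
Sections~\ref{sec:proof-noncoprime} and~\ref{sec:proof-converse}.
We do not discuss the description of double Bruhat cells in
\cite[Theorem~2.10]{bfz}, which is a separate result.

\section{Bounds of acyclic seeds}
\label{sec:results}

\subsection{Seeds and their bounds}

We work in the setting of~\cite{bfz}.
Let $\PP$ be any torsion-free multiplicative abelian group.
Its group ring $\ZP$ is a domain whose units are the elements $\pm p$ with
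$p\in\PP$.
Write $[1,n]=\{1,\dots,n\}$.
A \emph{seed} $\Sigma=(\xx,\pp,B)$ consists of
\begin{itemize}
\item a \emph{cluster} $\xx=\{x_1,\dots,x_n\}$ of algebraically independent
variables over~$\ZP$;
\item a tuple $\pp=(p_1^\pm,\dots,p_n^\pm)$ of elements of~$\PP$;
\item an integer $n\times n$ matrix $B=(b_{ij})$ which is
\emph{sign-skew-symmetric}, meaning that $b_{ij}$ and $-b_{ji}$ always have
the same sign ($+$, $-$ or~$0$).
\end{itemize}
All rings below lie in the field of fractions of $\ZP[\xx]$.
For $j\in[1,n]$, put
\[
M_j^+=p_j^+\prod_{b_{ij}>0}x_i^{b_{ij}},\qquad
M_j^-=p_j^-\prod_{b_{ij}<0}x_i^{-b_{ij}},
\]
and define $P_j$ and $x_j'$ by the \emph{exchange relation}
\begin{equation}
\label{eq:exchange}
x_jx_j'=P_j=M_j^++M_j^-.
\end{equation}
Let $\xx_j$ be the cluster obtained from $\xx$ by replacing $x_j$ with~$x_j'$.

\begin{definition}
The \emph{lower bound} and the \emph{upper bound} of $\Sigma$ are
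\begin{align*}
\Lower(\Sigma)&=\ZP[x_1,x_1',\dots,x_n,x_n'],\\
\Upper(\Sigma)&=\ZP[\xx^{\pm1}]\cap\ZP[\xx_1^{\pm1}]\cap\dots\cap\ZP[\xx_n^{\pm1}].
\end{align*}
\end{definition}

Let $\Gamma$ be the directed graph on $[1,n]$ with an edge $i\to j$ whenever
$b_{ij}>0$.
Thus $x_i$ occurs in $M_j^+$ exactly when $i\to j$, and in $M_j^-$ exactly
when $j\to i$.

\begin{definition}
The seed $\Sigma$ is \emph{acyclic} if $\Gamma$ has no oriented cycle.
It is \emph{coprime} if no two of $P_1,\dots,P_n$ have a common non-invertible
divisor in $\ZP[\xx]$.
A subset $S\subset[1,n]$ is \emph{independent} if no edge of $\Gamma$ has both
ends in~$S$.
\end{definition}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem~1.18]{bfz}}]
\label{th:main}
Every coprime acyclic seed $\Sigma$ satisfies $\Lower(\Sigma)=\Upper(\Sigma)$.
\end{theorem}

Our proof also shows what replaces $\Upper(\Sigma)$ when coprimality fails.
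For an independent set~$S$, let $\xx_S$ be obtained from $\xx$ by replacing
$x_j$ with $x_j'$ for every $j\in S$.

\begin{theorem}
\label{th:noncoprime}
Every acyclic seed $\Sigma$ satisfies
\[
\Lower(\Sigma)=\bigcap_{S\ \mathrm{independent}}\ZP[\xx_S^{\pm1}].
\]
\end{theorem}

\begin{example}
Consider the seed with graph $1\to2\to3$ and exchange relations
\[
x_1x_1'=1+x_2,\qquad x_2x_2'=x_1+x_3,\qquad x_3x_3'=x_2+p.
\]
The only independent set with more than one element is $\{1,3\}$.
If $p\neq1$, the seed is coprime, and by Theorem~\ref{th:main} this set may be
omitted from the intersection in Theorem~\ref{th:noncoprime}.
If $p=1$, it may not: the element
\[
\frac{x_1'}{x_3}=\frac{x_3'}{x_1}=\frac{x_1'x_3'}{1+x_2}
\]
lies in $\Upper(\Sigma)$ but is not a Laurent polynomial in $x_1',x_2,x_3'$.
\end{example}

In fact, the hypotheses of Theorem~\ref{th:main} are always necessary.

\begin{proposition}
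\label{pr:converse}
If $\Lower(\Sigma)=\Upper(\Sigma)$, then $\Sigma$ is coprime and acyclic.
\end{proposition}

\subsection{Consequences for cluster algebras}

A \emph{mutation} in direction $k$ replaces $\xx$ by $\xx_k$.
It negates row $k$ and column $k$ of~$B$, and adds
$(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)/2$ to every other entry~$b_{ij}$.
It swaps $p_k^+$ with $p_k^-$ and, for $j\ne k$, multiplies the ratio
$p_j^+/p_j^-$ by $(p_k^+)^{b_{kj}}$ if $b_{kj}\ge0$ and by $(p_k^-)^{b_{kj}}$
otherwise.
A seed is \emph{totally mutable} if all matrices obtained by repeated mutation
are sign-skew-symmetric.
In that case, the \emph{cluster algebra} $\AA(\Sigma)$ is generated over $\ZP$
by all the resulting clusters, and the \emph{upper cluster algebra}
$\overline\AA(\Sigma)$ is the intersection of their Laurent polynomial rings
over~$\ZP$.

The Laurent phenomenon \cite[Theorem~3.1]{fz} is the inclusion
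$\AA(\Sigma)\subset\overline\AA(\Sigma)$.
We use it only for the next corollary, which recovers
\cite[Corollary~1.19]{bfz}, the ``if'' part of \cite[Theorem~1.20]{bfz}, and
the acyclic case of Muller's theorem~\cite{muller-au}.

\begin{corollary}
\label{cor:cluster}
If $\Sigma$ is totally mutable and acyclic, then
$\Lower(\Sigma)=\AA(\Sigma)=\overline\AA(\Sigma)$.
If $\Sigma$ is also coprime, these algebras are equal to $\Upper(\Sigma)$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof-main}

From now on, we write $\Lower=\Lower(\Sigma)$ and $\Upper=\Upper(\Sigma)$.
For $S\subset[1,n]$, put
\[
R_S=\ZP[x_k^{\pm1}:k\notin S].
\]
If $S$ is independent, then $P_j\in R_S$ for all $j\in S$.

\begin{lemma}
\label{lem:independent}
If $\Sigma$ is acyclic and $\mm$ is a maximal ideal of~$\Lower$, then the set
$S=\{j:x_j\in\mm\}$ is independent.
\end{lemma}

\begin{proof}
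Suppose that $i\to j$ with $i,j\in S$.
Then $x_i$ divides $M_j^+$, so $M_j^-=x_jx_j'-M_j^+$ lies in~$\mm$.
Since $\mm$ is prime and $p_j^-$ is a unit, some variable $x_k$ occurring in
$M_j^-$ lies in~$\mm$; that is, $j\to k$ with $k\in S$.
Thus every edge within $S$ is followed by another one.
As $S$ is finite, this produces an oriented cycle, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:expansion}
If $\Sigma$ is coprime and $S$ is independent, then every $y\in\Upper$ lies in
$R_S[x_j,x_j':j\in S]$.
\end{lemma}

\begin{proof}
Only finitely many elements of $\PP$ occur in $\pp$ and in the $n+1$ Laurent
expansions of~$y$.
We may replace $\PP$ by the subgroup they generate; this preserves
coprimality, since the only units of $\ZP[\xx]$ are the~$\pm p$.
Now $\ZP$ is a Laurent polynomial ring over~$\ZZ$.
Hence $R_S$ is a unique factorization domain in which the $P_j$, $j\in S$, are
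pairwise coprime: both properties hold in $\ZP[x_k:k\notin S]$ and survive
localization.

Expand $y$ in the variables indexed by~$S$:
\begin{equation}
\label{eq:expansion}
y=\sum_{\ee\in\ZZ^S}c_\ee\,\xx^\ee,\qquad
c_\ee\in R_S,\quad \xx^\ee=\prod_{i\in S}x_i^{e_i}.
\end{equation}
Let $j\in S$.
Since $y\in\ZP[\xx_j^{\pm1}]$, it is also an $R_S$-linear combination of the
products
\[
(x_j')^{-e_j}\prod_{i\in S-\{j\}}x_i^{e_i}=P_j^{-e_j}\,\xx^\ee.
\]
The $\xx^\ee$ are linearly independent over the field of fractions of~$R_S$,
so $c_\ee\in P_j^{-e_j}R_S$.
Thus $c_\ee$ is divisible by $P_j^{-e_j}$ whenever $e_j<0$, and coprimality
gives
\begin{equation}
\label{eq:divisible}
c_\ee=r_\ee\prod_{e_j<0}P_j^{-e_j}\quad\text{for some $r_\ee\in R_S$.}
\end{equation}
Substituting this into \eqref{eq:expansion}, we obtain
\begin{equation}
\label{eq:result}
y=\sum_{\ee}r_\ee\prod_{e_j\ge0}x_j^{e_j}\prod_{e_j<0}(x_j')^{-e_j},
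\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each of the $n+1$ rings defining $\Upper$ contains $x_1,\dots,x_n$, because
$x_j=P_j/x_j'$ and $P_j$ does not involve~$x_j$.
It also contains every $x_k'=P_k/x_k$, because either $x_k'$ or $x_k^{-1}$ is
among its generators.
Hence $\Lower\subset\Upper$.

Suppose that $y\in\Upper-\Lower$.
Then $\{a\in\Lower:ay\in\Lower\}$ is a proper ideal of~$\Lower$, so it lies in
a maximal ideal~$\mm$.
By Lemma~\ref{lem:independent}, the set $S=\{j:x_j\in\mm\}$ is independent.
By Lemma~\ref{lem:expansion}, we have $ay\in\Lower$ for some monomial $a$ in
the variables $x_k$ with $k\notin S$.
So the prime ideal $\mm$ contains the monomial $a$ but none of its variables,
which is impossible.
\end{proof}

\begin{remark}
We did not use that $M_j^+$ is a monomial.
It may be any polynomial in the variables adjacent to $x_j$ that is divisible
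by $x_i$ whenever $i\to j$, provided that $P_j\ne0$.
The proof therefore applies without change to the generalized seeds
of~\cite{bcdx}, and gives the equality of bounds proved there.
\end{remark}

\section{Proofs of Theorem~\ref{th:noncoprime} and Corollary~\ref{cor:cluster}}
\label{sec:proof-noncoprime}

\begin{proof}[Proof of Theorem~\ref{th:noncoprime}]
For any seed and any independent set~$S$, we have
\begin{equation}
\label{eq:easy}
\Lower\subset\ZP[\xx_S^{\pm1}].
\end{equation}
Indeed, the ring on the right contains $x_j=P_j/x_j'$ for $j\in S$, hence all
of $\ZP[\xx]$, hence $x_k'=P_k/x_k$ for $k\notin S$.

Conversely, let $y$ lie in all these rings.
Fix an independent set~$S$, and expand $y$ as in~\eqref{eq:expansion}.
For every $T\subset S$, comparison with the expansion of $y$ in $\xx_T$ shows
that $c_\ee\in\bigl(\prod_{j\in T}P_j^{-e_j}\bigr)R_S$.
The choice $T=\{j\in S:e_j<0\}$ gives \eqref{eq:divisible}, and
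hence~\eqref{eq:result}.
So $y$ satisfies the conclusion of Lemma~\ref{lem:expansion} for every
independent~$S$, and the second paragraph of the proof of
Theorem~\ref{th:main} shows that $y\in\Lower$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
If $j\ne k$ and $b_{kj}=0$, a mutation in direction $k$ changes neither column
$j$ of $B$ nor the ratio $p_j^+/p_j^-$.
Mutating once at each element of an independent set $S$ therefore produces the
cluster~$\xx_S$, up to factors from~$\PP$.
By Theorem~\ref{th:noncoprime} and the Laurent phenomenon,
\[
\overline\AA(\Sigma)\subset\Lower\subset\AA(\Sigma)\subset\overline\AA(\Sigma).
\]
The last assertion of the corollary follows from Theorem~\ref{th:main}.
\end{proof}

\section{Proof of Proposition~\ref{pr:converse}}
\label{sec:proof-converse}

Assuming that one of the two conditions fails, we exhibit an element
$y\in\Upper-\Lower$.
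Note that $\Lower[x_i^{-1}]$ is contained in every ring defining $\Upper$
except possibly $\ZP[\xx_i^{\pm1}]$.

\medskip
\noindent\emph{Case 1: $\Sigma$ is not coprime.}
Let $d\in\ZP[\xx]$ be a non-invertible common divisor of $P_i$ and~$P_j$,
where $i\ne j$.
Then $d$ involves neither $x_i$ nor~$x_j$.
If $x_j$ occurred in~$P_i$, it would occur in exactly one of $M_i^+$
and~$M_i^-$; then $d$ would divide both, and so would be a unit.
Hence $S=\{i,j\}$ is independent.
Since no variable divides~$P_i$, the element $d$ is not a unit of~$R_S$ either.
Put
\[
y=\frac{P_i}{d}\cdot\frac{x_j'}{x_i}=\frac{P_j}{d}\cdot\frac{x_i'}{x_j}
=\frac{x_i'x_j'}{d}.
\]
The first two expressions show that
$y\in\Lower[x_i^{-1}]\cap\Lower[x_j^{-1}]\subset\Upper$.
The third shows that $y\notin\ZP[\xx_S^{\pm1}]$, so $y\notin\Lower$
by~\eqref{eq:easy}.

\medskip
\noindent\emph{Case 2: $\Sigma$ is not acyclic.}
For totally mutable seeds, this case follows from \cite[Theorem~1.20]{bfz}.
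We adapt the valuation method of \cite[Section~7]{bfz} so as to avoid
mutations.

Let $1\to2\to\dots\to\ell\to1$ be a shortest oriented cycle, and read its
indices modulo~$\ell$.
This cycle has no chords.
So among $x_1,\dots,x_\ell$, the monomial $M_j^+$ (for $j\in[1,\ell]$) involves
only $x_{j-1}$, and $M_j^-$ involves only $x_{j+1}$.
Denote the respective exponents by $a_j\ge1$ and $c_j\ge1$.
Put $u_j=M_j^+/x_j$ and $v_j=M_j^-/x_j$, so that $x_j'=u_j+v_j$, and let
\[
z_k=\sum_{i=0}^k u_1\cdots u_i\,v_{i+1}\cdots v_k\qquad(0\le k<\ell).
\]
Then $z_0=1$ and $z_1=x_1'$.
The identity $z_k=z_{k-1}v_k+u_1\cdots u_k$ yields
\[
z_k=x_k'z_{k-1}-v_{k-1}u_k\,z_{k-2}\qquad(k\ge2).
\]
Since $v_{k-1}u_k\in\ZP[\xx]$, all the $z_k$ lie in~$\Lower$.
Put $y=z_{\ell-1}/x_\ell\in\Lower[x_\ell^{-1}]$.
Each term of $z_{\ell-1}$ contains $u_1$ or $v_{\ell-1}$, hence a positive
power of~$x_\ell$.
So $y$ involves no negative power of~$x_\ell$.
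It follows that $y\in\ZP[\xx_\ell^{\pm1}]$, and therefore $y\in\Upper$.

To see that $y\notin\Lower$, set
\[
A_j=a_1\cdots a_j,\quad C_j=c_j\cdots c_{\ell-1},\quad w_j=\min(A_j,C_j)
\qquad(0\le j\le\ell).
\]
The $A_j$ weakly increase, the $C_j$ weakly decrease, and $w_0=w_\ell=1$.
Grade $\ZP[\xx^{\pm1}]$ by giving degree $w_j$ to $x_j$ for $j\in[1,\ell]$, and
degree $0$ to $\PP$ and to the other variables.
Since $w_j\le a_jw_{j-1}$ and $w_j\le c_jw_{j+1}$, all the $u_j$ and $v_j$ have
nonnegative degree.
Hence no generator of~$\Lower$, and so no element of~$\Lower$, has a term of
negative degree.

Now let $i$ be the largest index with $0\le i<\ell$ and $A_i\le C_i$.
Then $w_j=A_j$ for $j\le i$, and $w_j=C_j$ for $j>i$.
Thus $u_1,\dots,u_i$ and $v_{i+1},\dots,v_{\ell-1}$ have degree~$0$, and the
corresponding term of $y$ has degree~$-1$.
It cannot cancel, because all terms of $y$ have coefficients in~$\PP$.
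Hence $y\notin\Lower$.
\qed

\begin{thebibliography}{9}

\bibitem{bcdx}
L.~Bai, X.~Chen, M.~Ding and F.~Xu,
On the generalized cluster algebras of geometric type,
\emph{SIGMA} \textbf{16} (2020), 092.

\bibitem{bfz}
A.~Berenstein, S.~Fomin and A.~Zelevinsky,
Cluster algebras III: Upper bounds and double Bruhat cells,
\emph{Duke Math.\ J.} \textbf{126} (2005), 1--52.

\bibitem{bz}
A.~Berenstein and A.~Zelevinsky,
Quantum cluster algebras,
\emph{Adv.\ Math.} \textbf{195} (2005), 405--455.

\bibitem{fz}
S.~Fomin and A.~Zelevinsky,
Cluster algebras I: Foundations,
\emph{J.\ Amer.\ Math.\ Soc.} \textbf{15} (2002), 497--529.

\bibitem{ls}
T.~Lam and D.~E.~Speyer,
Cohomology of cluster varieties II: Acyclic case,
arXiv:2111.12759.

\bibitem{muller-la}
G.~Muller,
Locally acyclic cluster algebras,
\emph{Adv.\ Math.} \textbf{233} (2013), 207--247.

\bibitem{muller-au}
G.~Muller,
$\mathcal{A}=\mathcal{U}$ for locally acyclic cluster algebras,
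\emph{SIGMA} \textbf{10} (2014), 094.

\end{thebibliography}

\end{document}
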